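\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\RNu}{\mathbb R^{N+1}}
\newcommand{\K}{\mathscr K}
\newcommand{\sA}{\mathscr A}
\newcommand{\So}{\mathscr S}
\newcommand{\PK}{P^{\mathscr K}}
\newcommand{\Cb}{C_b^\infty}
\newcommand{\G}{\Gamma}
\newcommand{\p}{\partial}
\newcommand{\vf}{\varphi}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Extensions of nonlocal hypoelliptic operators]{A short proof of the extension theorem\\ for a class of nonlocal hypoelliptic operators}
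\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note we consider the fractional powers of H\"ormander's hypoelliptic operators
\[
\K u=\sA u-\p_t u=\tr(Q\nabla^2u)+\langle BX,\nabla u\rangle-\p_t u .
\]
Garofalo and Tralli proved that $(-\K)^s$ and $(-\sA)^s$ are Dirichlet-to-Neumann maps, in $L^\infty$ for every drift, and in $L^p$, $1\le p<\infty$, when $\tr B\ge0$. We give a short, self-contained proof. One integration by parts produces an exact identity which contains both the extension equation and the Neumann condition. It also gives the optimal rate and constant for the latter.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

H\"ormander's 1967 paper \cite{Ho} on hypoellipticity takes as its first example the operators
\begin{equation}\label{K0}
\K u=\sA u-\p_tu\overset{def}{=}\tr(Q\nabla^2u)+\langle BX,\nabla u\rangle-\p_tu,\qquad (X,t)\in\RNu,
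\end{equation}
where $Q=Q^\star\ge0$ and $B$ are constant real $N\times N$ matrices. They are hypoelliptic exactly when
\begin{equation}\label{Kt}
K(t)\overset{def}{=}\frac1t\int_0^te^{rB}Qe^{rB^\star}dr>0\qquad\text{for every }t>0,
\end{equation}
and this is our standing assumption. The heat and Ornstein--Uhlenbeck operators belong to this class, and so does Kolmogorov's degenerate operator $\Delta_v+\langle v,\nabla_x\rangle-\p_t$, see \cite{Kol}. For statements in $L^p$ with $p<\infty$, and only for those, we also assume
\begin{equation}\label{trace}
\tr B\ge0 .
\end{equation}

The construction of fractional powers from a semigroup goes back to Bochner \cite{Bo} and Balakrishnan \cite{B}. Their description by a local problem with one more variable appears in the probabilistic work of Molchanov and Ostrovskii \cite{MO}, and became a basic tool of analysis with the theorem of Caffarelli and Silvestre \cite{CS} for $(-\Delta)^s$. Stinga and Torrea \cite{ST10} found the semigroup formula for the extension, and the fractional heat operator was treated in \cite{NS,ST}.

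For the class \eqref{K0} the extension problem was solved by Garofalo and Tralli \cite[Theorems 4.1, 4.2 and 5.5]{GT}. Let $0<s<1$ and
\begin{equation}\label{cs}
a=1-2s,\qquad c_s=\frac{2^{-a}\G(\frac{1-a}2)}{\G(\frac{1+a}2)}=\frac{4^s\G(s)}{2\G(1-s)} .
\end{equation}
They showed that the Poisson integral $U(X,t,z)$ of a Schwartz function $u$ is smooth for $z>0$ and satisfies
\begin{equation}\label{ep}
\p_z(z^a\p_zU)+z^a\K U=0,\qquad \lim_{z\to0^+}U=u,\qquad -c_s\lim_{z\to0^+}z^a\p_zU=(-\K)^su .
\end{equation}
The limits hold in $L^\infty$ and, under \eqref{trace}, in $L^p$ for $1\le p<\infty$. The same is true for $\sA$. We refer to \cite{N} for a recent application to Harnack inequalities.

The purpose of this note is to give a simpler proof of these three theorems. It rests on the identity
\begin{equation}\label{key0}
c_s\,z^a\p_zU(X,t,z)+(-\K)^su(X,t)=-c_s\int_0^z\zeta^a\,\K U(X,t,\zeta)\,d\zeta ,
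\end{equation}
which we obtain, for fixed $z>0$, from a single integration by parts in one real variable. The $z$-derivative of \eqref{key0} is the equation in \eqref{ep}. Since $\|\K U(\cdot,\cdot,\zeta)\|_p\le\|\K u\|_p$, taking norms in \eqref{key0} gives the Neumann condition.

Let us compare this with the existing proofs. In \cite{GT} the smoothness of $U$ comes from estimating the derivatives of the fundamental solution, for small times by means of the asymptotics of the covariance in \cite{LP}, and for large times by matrix inequalities. The equation is derived from a second order equation for the Poisson kernel. The Neumann condition is a separate limiting argument with two error terms.

Another route starts from the theorem of Gal\'e, Miana and Stinga \cite[Theorem 2.1]{GMS}, which gives the Banach space version of \eqref{ep} for every bounded strongly continuous semigroup. The most elementary proof of that theorem known to us is by Meichsner and Seifert \cite[Section 3]{MS}. There too the equation is a second order computation, and the Neumann condition needs its own decomposition and passage to the limit. To apply the abstract result one must check strong continuity and identify the generator. One must then still prove smoothness in $(X,t)$, for instance by H\"ormander's general theorem, since it does not follow from semigroup theory (see Remark \ref{R:hypo}).

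In the proof below, \eqref{key0} replaces both the second order computation and the analysis of the Neumann limit. For smoothness, we differentiate the fundamental solution only at time $1$, so that its behaviour for small and large times plays no role. We use no Fourier transform, no theory of generators and no hypoellipticity theorem.

Several ingredients are known. The facts in Section \ref{S:semi}, and the use of the semigroup law to bound derivatives for large times, are standard for Ornstein--Uhlenbeck semigroups; much finer derivative estimates are in \cite{L}. We prove what we need. Up to a constant, our auxiliary function \eqref{k} is a kernel from \cite[Theorem 2.1]{GMS} with $s$ replaced by $1-s$. In \cite{GMS} it serves to express $U-u$ through the fractional power of $u$. The exchange $s\leftrightarrow1-s$ reflects the conjugate equation of \cite{CS}. Finally, \eqref{key0} is a consequence of \eqref{ep}, and integrated forms of the equation are used in this direction to prove uniqueness, see \cite[Section 4]{BS}. Our contribution is the observation that \eqref{key0} can be proved first and directly, and that the theorems then follow in a few lines.

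The note is organized as follows. Section \ref{S:semi} contains one lemma on the semigroup. In Section \ref{S:id} we prove that $U$ is smooth and satisfies \eqref{key0}. The theorems for $(-\K)^s$ and $(-\sA)^s$ are stated and deduced in Sections \ref{S:K} and \ref{S:A}.

\subsection{Notation}
We write $\So$ for the Schwartz class, and $\Cb$ for the smooth functions on $\RNu$ which are bounded together with each of their derivatives. The symbol $\|\cdot\|_p$ is the norm of $L^p(\RNu)$, except in Section \ref{S:A}, where it is that of $L^p(\RN)$. We set $1/\infty=0$. The standard Gaussian probability measure on $\RN$ is $\gamma$. The numbers $s$, $a$, $c_s$ are always as in \eqref{cs}; in particular $-1<a<1$.

\section{The evolutive semigroup \texorpdfstring{$\{\PK_\tau\}_{\tau\ge0}$}{}}\label{S:semi}

H\"ormander's kernel is
\[
p(X,Y,\tau)=\frac{(4\pi)^{-N/2}}{\sqrt{\det(\tau K(\tau))}}\exp\Big(-\frac{\langle K(\tau)^{-1}(Y-e^{\tau B}X),Y-e^{\tau B}X\rangle}{4\tau}\Big),
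\]
and, as in \cite{GT}, we set
\[
P_\tau\vf(X)=\int_{\RN}p(X,Y,\tau)\vf(Y)\,dY,\qquad
\PK_\tau u(X,t)=\int_{\RN}p(X,Y,\tau)u(Y,t-\tau)\,dY .
\]
Let $\Sigma_\tau$ be the nonnegative square root of $2\int_0^\tau e^{rB}Qe^{rB^\star}dr$. The substitution $Y=e^{\tau B}X+\Sigma_\tau W$ gives the classical Mehler-type formula
\begin{equation}\label{mehler}
\PK_\tau u(X,t)=\int_{\RN}u(e^{\tau B}X+\Sigma_\tau W,\,t-\tau)\,d\gamma(W).
\end{equation}
If $u$ is continuous with polynomial growth, the right-hand side is continuous in $(X,t,\tau)\in\RNu\times[0,\infty)$, and equals $u$ at $\tau=0$. If $W,W'$ are independent with law $\gamma$, then $e^{hB}\Sigma_\tau W+\Sigma_hW'$ is a centred Gaussian vector with covariance $e^{hB}\Sigma_\tau^2e^{hB^\star}+\Sigma_h^2=\Sigma_{\tau+h}^2$. Hence $\PK_\tau\PK_h=\PK_{\tau+h}$.

\begin{lemma}\label{L:semi}
Let $u\in\Cb$.
\begin{itemize}
\item[(a)] If $p=\infty$, or if $1\le p<\infty$ and \eqref{trace} holds, then
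\[
\|\PK_\tau u(\cdot,t)\|_{L^p(\RN)}\le\|u(\cdot,t-\tau)\|_{L^p(\RN)},\quad\text{and hence}\quad\|\PK_\tau u\|_p\le\|u\|_p .
\]
\item[(b)] Each derivative $\p_X^\alpha\p_t^j\PK_\tau u$ is bounded on $\RNu$, uniformly in $\tau\ge0$.
\item[(c)] For each $(X,t)$ the function $\tau\mapsto\PK_\tau u(X,t)$ is $C^1$ on $[0,\infty)$, and
\[
\p_\tau\PK_\tau u=\K\PK_\tau u=\PK_\tau\K u .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) For fixed $W$ and $t$, the integrand in \eqref{mehler} has norm $e^{-\tau\tr B/p}\|u(\cdot,t-\tau)\|_{L^p(\RN)}$ in $L^p(\RN)$. Apply Minkowski's integral inequality.

(b) For $\tau\le1$, differentiate under the integral in \eqref{mehler}. For $\tau>1$, write $\PK_\tau=\PK_1\PK_{\tau-1}$ to obtain
\[
\p_X^\alpha\p_t^j\PK_\tau u(X,t)=\int_{\RN}\p_X^\alpha p(X,Y,1)\,\big(\PK_{\tau-1}\p_t^ju\big)(Y,t-1)\,dY .
\]
Since $K(1)>0$, the factor $\p_X^\alpha p(X,Y,1)$ is a fixed Schwartz function of $Y-e^BX$. The integral is therefore bounded by $C_\alpha\|\p_t^ju\|_\infty$.

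(c) Let $v\in\Cb$ and $0<h\le1$. By \eqref{mehler}, $\PK_hv(X,t)$ is the mean of $v((X,t)+H)$, where $H=((e^{hB}-I)X+\Sigma_hW,-h)$. We have $e^{hB}=I+hB+O(h^2)$ and $\Sigma_h^2=2hQ+O(h^2)$. Thus, up to errors $O(h^{3/2}(1+|X|)^3)$, the means of $H$, $HH^\star$ and $|H|^3$ are $h(BX,-1)$, $2h\operatorname{diag}(Q,0)$ and $0$. Taylor's formula of order two gives
\begin{equation}\label{taylor}
|\PK_hv-v-h\K v|(X,t)\le C_v\,h^{3/2}(1+|X|)^3 .
\end{equation}
Choosing $v=\PK_\tau u$, we see that the right derivative of $\tau\mapsto\PK_\tau u(X,t)$ is $\K\PK_\tau u(X,t)$. Choosing $v=u$ and applying the positive operator $\PK_\tau$ to \eqref{taylor}, we see that it is also $\PK_\tau\K u(X,t)$, which is continuous in $\tau$. A continuous function with a continuous right derivative is $C^1$.
\end{proof}

\section{The nonlocal operator \texorpdfstring{$(-\K)^s$}{} and an identity for its extension}\label{S:id}

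We recall the definitions of \cite{GT}. We state them for $u\in\Cb$, so that functions independent of $t$ are included. Let
\begin{equation}\label{g}
g(z,\tau)=\frac{z^{2s}}{4^s\G(s)}\,\tau^{-1-s}e^{-\frac{z^2}{4\tau}},\qquad z,\tau>0 .
\end{equation}
The substitution $r=z^2/(4\tau)$ shows that $\int_0^\infty g(z,\tau)\,d\tau=1$.

\begin{definition}\label{D:ext}
For $u\in\Cb$ we set
\begin{equation}\label{Ks}
(-\K)^su(X,t)=-\frac s{\G(1-s)}\int_0^\infty\tau^{-1-s}\big[\PK_\tau u(X,t)-u(X,t)\big]\,d\tau .
\end{equation}
The \emph{Poisson kernel} is $P_z^{(a)}(X,Y,\tau)=g(z,\tau)p(X,Y,\tau)$, and the \emph{extension} of $u$ is
\begin{equation}\label{U}
\begin{split}
U(X,t,z)&=\int_0^\infty\!\!\int_{\RN}P_z^{(a)}(X,Y,\tau)u(Y,t-\tau)\,dY\,d\tau\\
&=\int_0^\infty g(z,\tau)\PK_\tau u(X,t)\,d\tau .
\end{split}
\end{equation}
\end{definition}

For fixed $(X,t)$, put $w(\tau)=\PK_\tau u(X,t)-u(X,t)$. By Lemma \ref{L:semi}, both $w$ and $w'(\tau)=\K\PK_\tau u(X,t)$ are bounded, and $w(0)=0$. Hence
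\begin{equation}\label{w}
|w(\tau)|\le C\min\{\tau,1\},
\end{equation}
and the integral in \eqref{Ks} converges absolutely. The next result is the heart of the proof.

\begin{proposition}\label{P:key}
Let $u\in\Cb$. Then $U\in C^\infty(\RNu\times(0,\infty))$, and at every point
\begin{equation}\label{key}
c_s\,z^a\p_zU(X,t,z)+(-\K)^su(X,t)=-c_s\int_0^z\zeta^a\,\K U(X,t,\zeta)\,d\zeta .
\end{equation}
\end{proposition}

\begin{proof}
Each $\p_z^mg$ is $g$ times a polynomial in $z$, $1/z$, $1/\tau$. It is therefore $O((1+\tau)^{-1-s})$, locally uniformly in $z>0$. Together with Lemma \ref{L:semi}(b), this allows us to differentiate the last integral in \eqref{U} any number of times in $(X,t,z)$. So $U$ is smooth and, by Lemma \ref{L:semi}(c),
\begin{equation}\label{KU}
\K U(X,t,z)=\int_0^\infty g(z,\tau)w'(\tau)\,d\tau=\int_0^\infty g(z,\tau)\PK_\tau\K u(X,t)\,d\tau .
\end{equation}
Moreover $U-u=\int_0^\infty gw\,d\tau$, so that $\p_zU=\int_0^\infty\p_zg\;w\,d\tau$.

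Now consider the function
\begin{equation}\label{k}
k(z,\tau)=\frac{\tau^{-s}}{\G(1-s)}\Big(1-e^{-\frac{z^2}{4\tau}}\Big).
\end{equation}
It vanishes at $z=0$. Since $c_sg=\frac{z^{2s}}{2\G(1-s)}\tau^{-1-s}e^{-z^2/(4\tau)}$, its first derivatives are
\begin{align}
\p_zk&=\frac{\tau^{-1-s}}{\G(1-s)}\,\frac z2\,e^{-\frac{z^2}{4\tau}}=c_s\,z^ag,\label{kz}\\
\p_\tau k&=\frac{\tau^{-1-s}}{\G(1-s)}\Big[\Big(s-\frac{z^2}{4\tau}\Big)e^{-\frac{z^2}{4\tau}}-s\Big]=c_s\,z^a\p_zg-\frac{s\,\tau^{-1-s}}{\G(1-s)} .\label{kt}
\end{align}
The last term of \eqref{kt} is precisely the kernel in \eqref{Ks}. Using \eqref{kt}, an integration by parts, and \eqref{kz}, we find
\begin{align*}
c_s\,z^a\p_zU+(-\K)^su&=\int_0^\infty\p_\tau k(z,\tau)\,w(\tau)\,d\tau=-\int_0^\infty k(z,\tau)\,w'(\tau)\,d\tau\\
&=-c_s\int_0^z\zeta^a\int_0^\infty g(\zeta,\tau)w'(\tau)\,d\tau\,d\zeta .
\end{align*}
There are no boundary terms, because $|kw|\le C\tau^{-s}\min\{\tau,1\}$ by \eqref{w}. Fubini's theorem applies because $w'$ is bounded, $g(\zeta,\cdot)$ is a probability density, and $a>-1$. By \eqref{KU} the inner integral is $\K U(X,t,\zeta)$.
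\end{proof}

\section{Solution of the extension problem for \texorpdfstring{$(-\K)^s$}{the evolution operator}}\label{S:K}

The extension operator is $\K_a=z^a\big(\K+\p_z^2+\frac az\p_z\big)=z^a\K+\p_z(z^a\p_z)$. The following statement contains Theorems 4.1 and 4.2 of \cite{GT}.

\begin{theorem}\label{T:K}
Assume \eqref{Kt}. Let $0<s<1$, $u\in\So(\RNu)$, and let $U$ be given by \eqref{U}. Then $U\in C^\infty(\RNu\times(0,\infty))$ and $\K_aU=0$. Suppose that $p=\infty$, or that $1\le p<\infty$ and \eqref{trace} holds. Then $(-\K)^su\in L^p(\RNu)$ and, for every $z>0$,
\begin{align}
\|U(\cdot,\cdot,z)-u\|_p&\le C_s\,z^{1-a}\big(\|u\|_p+\|\K u\|_p\big),\label{dir}\\
\|c_s\,z^a\p_zU(\cdot,\cdot,z)+(-\K)^su\|_p&\le\frac{c_s}{1+a}\,z^{1+a}\,\|\K u\|_p,\label{neu}
\end{align}
where $C_s$ depends only on $s$. In particular, in $L^p(\RNu)$,
\[
\lim_{z\to0^+}U(\cdot,\cdot,z)=u,\qquad
-\frac{2^{-a}\G(\frac{1-a}2)}{\G(\frac{1+a}2)}\lim_{z\to0^+}z^a\p_zU(\cdot,\cdot,z)=(-\K)^su .
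\]
\end{theorem}

\begin{proof}
Smoothness is part of Proposition \ref{P:key}. Differentiating \eqref{key} in $z$ gives $\K_aU=0$.

Since $\K u\in\So(\RNu)$, formula \eqref{KU}, Minkowski's inequality and Lemma \ref{L:semi}(a) give $\|\K U(\cdot,\cdot,\zeta)\|_p\le\|\K u\|_p$. Taking norms in \eqref{key} we obtain \eqref{neu}.

Finally, parts (a) and (c) of Lemma \ref{L:semi} give $\|\PK_\tau u-u\|_p\le\min\{\tau\|\K u\|_p,2\|u\|_p\}$, whence
\[
J\overset{def}{=}\int_0^\infty\tau^{-1-s}\|\PK_\tau u-u\|_p\,d\tau\le\frac{\|\K u\|_p}{1-s}+\frac{2\|u\|_p}s .
\]
This shows that $(-\K)^su\in L^p(\RNu)$. Bounding the exponential in \eqref{g} by $1$, we also get $\|U(\cdot,\cdot,z)-u\|_p\le z^{2s}J/(4^s\G(s))$, which is \eqref{dir}.
\end{proof}

\begin{remark}\label{R:sharp}
The rate and the constant in \eqref{neu} are optimal. Indeed, by \eqref{KU} the function $\K U$ is the extension of $\K u$, so it tends to $\K u$ in $L^p$ by \eqref{dir}. Then \eqref{key} gives
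\[
z^{-1-a}\big[c_s\,z^a\p_zU(\cdot,\cdot,z)+(-\K)^su\big]\longrightarrow-\frac{c_s}{1+a}\,\K u\qquad\text{in }L^p(\RNu)\text{ as }z\to0^+ .
\]
\end{remark}

\section{The case of the nonlocal operator \texorpdfstring{$(-\sA)^s$}{without time}}\label{S:A}

For $\vf\in\So(\RN)$ one defines
\[
(-\sA)^s\vf=-\frac s{\G(1-s)}\int_0^\infty\tau^{-1-s}\big[P_\tau\vf-\vf\big]\,d\tau .
\]
The corresponding extension operator and Poisson kernel are
\[
\sA_a=z^a\Big(\sA+\p_z^2+\frac az\p_z\Big),\qquad \mathscr P^{(a)}(X,Y,z)=\int_0^\infty P_z^{(a)}(X,Y,\tau)\,d\tau .
\]
Since Proposition \ref{P:key} allows data independent of $t$, we obtain Theorem 5.5 of \cite{GT} without studying this kernel.

\begin{theorem}\label{T:A}
Assume \eqref{Kt}. Let $0<s<1$, $\vf\in\So(\RN)$, and
\[
U(X,z)=\int_{\RN}\mathscr P^{(a)}(X,Y,z)\vf(Y)\,dY .
\]
Then $U\in C^\infty(\RN\times(0,\infty))$ and $\sA_aU=0$. Suppose that $p=\infty$, or that $1\le p<\infty$ and \eqref{trace} holds. Then $(-\sA)^s\vf\in L^p(\RN)$, and \eqref{dir}, \eqref{neu} hold in $L^p(\RN)$ with $\vf,\sA$ in place of $u,\K$. In particular, in $L^p(\RN)$,
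\[
\lim_{z\to0^+}U(\cdot,z)=\vf,\qquad -c_s\lim_{z\to0^+}z^a\p_zU(\cdot,z)=(-\sA)^s\vf .
\]
\end{theorem}

\begin{proof}
The function $u(X,t)=\vf(X)$ belongs to $\Cb$, and
\[
\PK_\tau u=P_\tau\vf,\qquad \K u=\sA\vf\in\So(\RN),\qquad(-\K)^su=(-\sA)^s\vf .
\]
By Fubini's theorem its extension \eqref{U} is $U(X,z)$. Thus Proposition \ref{P:key} applies, with $\K U=\sA U$. The first inequality in Lemma \ref{L:semi}(a) gives $\|P_\tau\vf\|_p\le\|\vf\|_p$ and $\|P_\tau\sA\vf\|_p\le\|\sA\vf\|_p$. The proof of Theorem \ref{T:K} now applies word for word, with norms taken on $\RN$.
\end{proof}

\begin{remark}\label{R:hypo}
If one takes \eqref{mehler} as the definition of the semigroup, hypoellipticity is used only in Lemma \ref{L:semi}(b), for $\tau>1$. It cannot be omitted. Let $N=1$, $Q=0$, $B=1$, so that $P_\tau\vf(X)=\vf(e^\tau X)$ is a contraction on every $L^p$. For $\vf(X)=e^{-X^2}$ and $0<|X|<1$, the function $U=\int_0^\infty g\,P_\tau\vf\,d\tau$ satisfies
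\[
U(0,z)-U(X,z)\ge(1-e^{-1})\int_{\log(1/|X|)}^\infty g(z,\tau)\,d\tau .
\]
The right-hand side is of order $(\log(1/|X|))^{-s}$ as $X\to0$, so $U(\cdot,z)$ is not even H\"older continuous.
\end{remark}

\end{document}
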